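\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem*{Ass}{Assumption (H)}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large A Short Proof of the Central Limit Theorem\\[1mm]
for Fleming-Viot Particle Systems}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

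\begin{abstract}
\noindent
Fleming-Viot particle systems estimate the survival probability of a killed
Markov process and its law given survival. C\'erou, Delyon, Guyader and Rousset
proved that these estimators are asymptotically normal, hard killing included.
We give a short proof of their theorem that uses neither stochastic calculus nor
a martingale central limit theorem. A discrete-time martingale, indexed by the
branchings, compares the Laplace transform of the estimator with that of a sum
of i.i.d.\ variables. The argument only requires that two particles are never
killed at the same time. It therefore applies to all bounded measurable test
functions, and to systems that may explode.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Markov process $X$ on $F\cup\{\partial\}$, started in $F$ with law
$\eta_0$ and absorbed in the cemetery $\partial\notin F$ at time $\tau_\partial$.
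A horizon $T>0$ is fixed, and we suppose throughout that
$\P(\tau_\partial>T)>0$. The quantities to be estimated are the values at $t=T$ of
$$p_t:=\P(\tau_\partial>t)\qquad\text{and}\qquad
\eta_t:=\mathcal L(X_t\,|\,\tau_\partial>t).$$
Crude Monte Carlo runs $N$ independent copies of $X$ and keeps those that
survive, which is wasteful when $p_T$ is small. The following scheme, which goes
back to \cite{bhim}, replaces each particle as soon as it is lost.

\begin{Def}[Fleming-Viot particle system]\label{def:fv}
Let $N\ge2$, let $X_0^1,\dots,X_0^N$ be i.i.d.\ with law $\eta_0$, and put
$\tau_0=0$. Step $j=1,2,\dots$ has two parts.
\begin{itemize}
\item Evolution: given the past, draw independent copies $Y^1,\dots,Y^N$ of $X$
started from $X^1_{\tau_{j-1}},\dots,X^N_{\tau_{j-1}}$. Let $\zeta$ be the
smallest of their killing times, and set $X^n_{\tau_{j-1}+s}=Y^n_s$ for
$s<\zeta$. If $\tau_{j-1}+\zeta>T$, stop and set $\tau_k=\infty$ for all $k\ge j$.
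\item Branching: otherwise set $\tau_j=\tau_{j-1}+\zeta$. Each survivor takes
the position $X^n_{\tau_j}=Y^n_\zeta$. The killed particle takes the position of
a parent, drawn uniformly among the $N-1$ survivors.
\end{itemize}
\end{Def}

With $B_t:=\mathrm{card}\{j\ge1:\tau_j\le t\}$ and $q:=1-1/N$, the estimators are
$$p_t^N:=q^{B_t}\qquad\text{and}\qquad
\eta_t^N:=\frac1N\sum_{n=1}^N\delta_{X_t^n}.$$

Villemonais \cite{v14} established their consistency, with an $L^2$ rate, by
exhibiting a continuous-time martingale built on $p_t^N\eta_t^N$. C\'erou,
Delyon, Guyader and Rousset then obtained a central limit theorem, first for soft
killing \cite{soft} and then in a setting that includes hard killing
\cite{cdgr}. The proof in \cite{cdgr} splits Villemonais' martingale into $2N$
orthogonal ones and replaces its quadratic variation by an auxiliary increasing
process. It identifies the limit of that process through several stochastic
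integrations by parts, applies a functional martingale CLT, and ends with a
density argument. The same strategy is used for a variant of the algorithm in
\cite{sync}.

This note proves the theorem of \cite{cdgr} without any of these steps. We pass
from crude Monte Carlo to the Fleming-Viot system one branching at a time, and
compute exactly the effect of each branching on a Laplace transform. Fewer
hypotheses are needed as a result.

Several ingredients are borrowed. One-at-a-time replacement is Lindeberg's idea
\cite{lind}. Products over particles are a standard tool for branching
processes, and normalizing by conditional transforms is a standard tool for
martingales. The weight $q^{B_t}$ is that of \cite{v14}, and the submartingale
$S$ of Section \ref{sec:branch} is already central in \cite{cdgr}. Fourier and
Laplace transforms were used in \cite{bgt,br} for multilevel splitting in an
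idealized case, where they solve linear differential equations. Finally,
\cite{ccjs} obtains weak error bounds for Brownian particles by estimating how
much an explicit function fails to be preserved at a branching, which is related
in spirit. We have not found the identity \eqref{eq:id} below in the literature.

Section \ref{sec:main} states the result and compares it with that of
\cite{cdgr}. The proof occupies Section \ref{sec:proof}, except for one lemma on
independent copies of $X$, which is placed in Section \ref{sec:app}.

\section{Main result}\label{sec:main}

\subsection{Notation and assumptions}

As in \cite{cdgr}, $F$ is a measurable subset of a Polish space and $X$ is a
time-homogeneous Markov process, with law $\P_\mu$ when $X_0\sim\mu$. Of its
paths we only require right-continuity. This ensures that
$\{\tau_\partial>t\}=\{X_t\in F\}$ and that the transition kernel is jointly
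measurable in time and space. The strong Markov property is not assumed.

Test functions $\ph:F\to\R$ are bounded and measurable, with $\ph(\partial):=0$.
We write $\V_\mu(\ph):=\mu(\ph^2)-\mu(\ph)^2$ and
$$Q^t\ph(x):=\E_x[\ph(X_t)],\qquad
\gamma_t:=p_t\eta_t=\eta_0Q^t,\qquad \gamma_t^N:=p_t^N\eta_t^N.$$
If the system has exploded by time $t$, that is if $B_t=\infty$, we set
$p_t^N=0$ and $\gamma_t^N=0$, and we give $\eta_t^N$ an arbitrary value.

Our only assumption is the one that makes the branching rule meaningful.

\begin{Ass}
For every $N\ge2$, almost surely, exactly one particle is killed at each finite
branching time $\tau_j$, $j\ge1$.
\end{Ass}

\begin{Lem}\label{lem:H}
Assumption (H) holds if $\P_x(\tau_\partial=t)=0$ for all $x\in F$ and
$t\in[0,\infty)$. Under (H), the function $t\mapsto p_t$ is continuous on $[0,T]$.
\end{Lem}

\begin{proof}
Independent variables with no finite atom have no finite tie, which gives the
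first claim. For the second, the $N$ initial particles are all killed at a given
time $t\le T$ with probability $\P(\tau_\partial=t)^N$, and (H) forces this to
be zero.
\end{proof}

\subsection{Main result}

\begin{The}\label{th:clt}
Under (H), for every bounded measurable $\ph:F\to\R$,
$$\sqrt N\big(\gamma_T^N(\ph)-\gamma_T(\ph)\big)
\xrightarrow[N\to\infty]{\ \mathrm{law}\ }\calN\big(0,\sigma_T^2(\ph)\big),$$
where
$$\sigma_T^2(\ph):=p_T^2\,\V_{\eta_T}(\ph)-p_T^2\ln(p_T)\,\eta_T(\ph)^2
-2\int_0^T\V_{\eta_t}(Q^{T-t}\ph)\,p_t\,dp_t.$$
\end{The}

The choice $\ph=\un_F$ gives the CLT for $p_T^N$. In particular $p_T^N\to p_T$ in
probability, and $\P(B_T=\infty)\to0$. Now put $\bar\ph:=\ph-\eta_T(\ph)\un_F$.
Then $\gamma_T(\bar\ph)=0$, and
$\eta_T^N(\ph)-\eta_T(\ph)=\gamma_T^N(\bar\ph)/p_T^N$ on $\{B_T<\infty\}$.
Slutsky's lemma yields the following.

\begin{Cor}
Under (H), $\sqrt N(p_T^N-p_T)$ and $\sqrt N(\eta_T^N(\ph)-\eta_T(\ph))$ converge
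in law to $\calN(0,\sigma_T^2(\un_F))$ and $\calN(0,\sigma_T^2(\bar\ph)/p_T^2)$
respectively.
\end{Cor}

\begin{Rem}[Comparison with \cite{cdgr}]
Theorem 2.6 of \cite{cdgr} makes three assumptions:
\begin{enumerate}[(a)]
\item $X$ has no fixed time of discontinuity;
\item $(x,t)\mapsto Q^t\ph(x)$ is continuous for every $\ph$ in a space $\calD$
of bounded measurable functions containing $\un_F$;
\item $B_T<\infty$ almost surely.
\end{enumerate}
Its conclusion is that of Theorem \ref{th:clt}, for $\ph$ in the uniform closure
of $\calD$. By (b), $t\mapsto\P_x(\tau_\partial>t)=Q^t\un_F(x)$ is continuous,
and it equals $1$ at $t=0$. So (H) holds by Lemma \ref{lem:H}, and Theorem
\ref{th:clt} contains that result. It also contains Proposition 3.3 of
\cite{cdgr}, whose weaker hypotheses list (H) as their first item. The
process-level convergence obtained in the course of the proof in \cite{cdgr},
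and the remark made there on dependent initial particles, are not treated here.
\end{Rem}

\subsection{Example: Brownian motion in an arbitrary open set}

Let $X$ be Brownian motion killed on leaving an open set $F\subset\R^d$. Then
$\tau_\partial$ is atomless under each $\P_x$, by the following argument from
\cite[Lemma 2.1]{ll}. The exit time from a small ball centered at $x$ is
atomless. By rotation invariance it is independent of the exit point, and hence
of the remaining lifetime. The sum of the two times is therefore atomless.

Theorem \ref{th:clt} thus applies with no condition on the boundary of $F$.
Condition (c) is a real restriction here: for each $N\ge3$, Lin and Lu \cite{ll}
construct a bounded domain of $\R^3$ in which the system explodes with positive
probability.

\section{Proof}\label{sec:proof}

\subsection{Overview}

By homogeneity we take $\|\ph\|_\infty\le1$. We fix $\theta\in\R$ and write
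$$Z_N:=\sqrt N\big(\gamma_T^N(\ph)-\gamma_T(\ph)\big),\qquad
f_t:=Q^{T-t}\ph,\qquad g_t:=Q^{T-t}(\ph^2).$$
Note that $\gamma_t(f_t)=\gamma_T(\ph)$ and $\gamma_t(g_t)=\gamma_T(\ph^2)$ for
all $t\le T$.

Suppose that branching is switched off from some time on. The particles are then
independent, so the conditional Laplace transform of the resulting estimator is
an explicit product. Allowing the $j$-th branching multiplies this product, on
average, by a factor $e^{r_j}$, where $r_j$ is of order $q^{2j}/N$. With
$R_N:=\sum_{j\ge1}r_j$, this leads in Section \ref{sec:mart} to the identity
\begin{equation}\label{eq:id}
\E\big[e^{\theta Z_N-R_N}\big]
=\Big(\E\big[e^{\theta(\ph(X_T)-\gamma_T(\ph))/\sqrt N}\big]\Big)^N .
\end{equation}
The right-hand side is the Laplace transform for crude Monte Carlo, and $R_N$ is
bounded uniformly in $N$. This gives a law of large numbers at once (Section
\ref{sec:exp}). The law of large numbers shows in turn that $R_N$ tends to a
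constant, and the theorem follows (Sections \ref{sec:branch} and \ref{sec:end}).

\subsection{A martingale indexed by the branchings}\label{sec:mart}

For $t\le T$ and a probability $\mu$ on $F\cup\{\partial\}$, introduce the
cumulant generating function
$$K_{t,\mu}(w):=\ln\E_\mu\big[e^{w\ph(X_{T-t})}\big],\qquad w\in\R,$$
and abbreviate $K_{t,\delta_x}$ to $K_{t,x}$. Thus $K_{t,\partial}=0$,
$K_{T,x}(w)=w\ph(x)$ and $|K_{t,\mu}(w)|\le|w|$. The second and third derivatives
of $K=K_{t,\mu}$ are the variance and the third central moment of
$\ph(X_{T-t})\in[-1,1]$ under a tilted law. Hence
\begin{equation}\label{eq:K}
\begin{gathered}
K(0)=0,\qquad K'(0)=\mu(f_t),\qquad K''(0)=\mu(g_t)-\mu(f_t)^2,\\
0\le K''\le1\quad\text{and}\quad|K'''|\le2\quad\text{on }\R .
\end{gathered}
\end{equation}
In particular we have Hoeffding's bound
\begin{equation}\label{eq:hoef}
0\le K_{t,\mu}(w)-w\mu(f_t)\le w^2/2 .
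\end{equation}

Let $\calF_j$ be the $\sigma$-field generated by the initial positions and by
everything drawn in steps $1,\dots,j$ of Definition \ref{def:fv}. Let $\calF_j^-$
be defined in the same way, leaving out the choice of the parent in step $j$.
The product announced above is
$$\Phi_j:=\exp\sum_{n=1}^NK_{t,X_t^n}\big(\theta p_t^N/\sqrt N\big),
\qquad\text{evaluated at }t=\tau_j\wedge T.$$
Put $w_j:=\theta q^j/\sqrt N$. For $j\ge1$ with $\tau_j\le T$, let $\mu_j$ be the
empirical distribution of the $N-1$ survivors at time $\tau_j$, and define
\begin{equation}\label{eq:r}
r_j:=K_{\tau_j,\mu_j}(w_j)
-(N-1)\int\big(K_{\tau_j,x}(w_{j-1})-K_{\tau_j,x}(w_j)\big)\,\mu_j(dx).
\end{equation}
If $\tau_j=\infty$, set $r_j:=0$. In both cases $r_j$ is $\calF_j^-$-measurable.

\begin{Lem}\label{lem:mart}
The sequence $W_j:=\Phi_j\,e^{-(r_1+\dots+r_j)}$, $j\ge0$, is an
$(\calF_j)$-martingale.
\end{Lem}

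\begin{proof}
If $\tau_{j-1}=\infty$, then $W_j=W_{j-1}$. Otherwise write $b=\tau_{j-1}$. With
the notation of step $j$ and $\xi=\zeta\wedge(T-b)$, the value of the product
just before the branching is
$$\Phi_j^-:=\exp\sum_{n=1}^NK_{b+\xi,\,Y^n_\xi}(w_{j-1}).$$
Lemma \ref{lem:stop}(i), with $L=T-b$ and $G=e^{w_{j-1}\ph}$, gives
$\E[\Phi_j^-|\calF_{j-1}]=\Phi_{j-1}$. It remains to check that
$\E[\Phi_j|\calF_j^-]=e^{r_j}\Phi_j^-$.

If $\tau_j=\infty$, then $\Phi_j=\Phi_j^-$ and $r_j=0$. If $\tau_j\le T$, the
killed particle contributes $K_{\tau_j,\partial}=0$, so that
$$\Phi_j^-=\exp\Big((N-1)\int K_{\tau_j,x}(w_{j-1})\,\mu_j(dx)\Big).$$
The branching turns $w_{j-1}$ into $w_j$ and adds a particle with law $\mu_j$.
Therefore
$$\E[\Phi_j|\calF_j^-]
=\exp\Big((N-1)\int K_{\tau_j,x}(w_j)\,\mu_j(dx)\Big)
\int e^{K_{\tau_j,x}(w_j)}\mu_j(dx).$$
The last integral equals $\exp K_{\tau_j,\mu_j}(w_j)$, so the ratio of the two
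displays is $e^{r_j}$.
\end{proof}

The two terms of \eqref{eq:r} cancel at first order in $w_j$. To describe the
second order, set
$$D_t(\mu):=2\mu(f_t^2)-\mu(g_t)-\mu(f_t)^2 .$$

\begin{Lem}\label{lem:r}
One has $-2w_j^2\le r_j\le w_j^2/2$. Moreover, on $\{\tau_j\le T\}$,
\begin{equation}\label{eq:taylor}
r_j=\tfrac12w_j^2\,D_{\tau_j}(\mu_j)+O\big(|w_j|^3+w_j^2/N\big),
\end{equation}
where the implied constant is absolute.
\end{Lem}

\begin{proof}
Assume $\tau_j\le T$. Write $w=w_j$ and $\mu=\mu_j$, and omit the time index
$\tau_j$. Then $r_j=\alpha-\mu(\beta)$, where
\begin{align*}
\alpha&:=K_\mu(w)-w\mu(f),\\
\beta(x)&:=(N-1)\big(K_x(w_{j-1})-K_x(w)\big)-wf(x).
\end{align*}
Since $w_{j-1}=w+w/(N-1)$, the mean value theorem gives
$\beta(x)=w\big(K_x'(\tilde w)-K_x'(0)\big)$ for some $\tilde w$ between $w$ and
$w+w/(N-1)$. By \eqref{eq:K} and Taylor's formula,
\begin{align*}
&0\le\alpha\le w^2/2,
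&\alpha&=\tfrac12w^2\big(\mu(g)-\mu(f)^2\big)+O(|w|^3),\\
&0\le\beta\le w\tilde w\le2w^2,
&\beta&=w^2\big(g-f^2\big)+O\big(|w|^3+w^2/N\big).
\end{align*}
Both claims follow by subtraction.
\end{proof}

As $\sum_{j\ge1}w_j^2=\theta^2(N-1)^2/(N(2N-1))\le\theta^2/2$, the series $R_N$
converges absolutely, and
\begin{equation}\label{eq:Rbound}
R_N\text{ and all its partial sums lie in }[-\theta^2,\theta^2/4].
\end{equation}

\begin{Pro}\label{pro:id}
The identity \eqref{eq:id} holds for every $N\ge2$.
\end{Pro}

\begin{proof}
We claim that $\Phi_j\to\exp(\theta\sqrt N\gamma_T^N(\ph))$ as $j\to\infty$. If
$B_T<\infty$, equality holds for all $j>B_T$. If $B_T=\infty$, then
$|\ln\Phi_j|\le N|w_j|\to0$ and $\gamma_T^N=0$. This proves the claim.

For fixed $N$, the martingale $W$ is bounded by $\exp(|\theta|\sqrt N+\theta^2)$.
The initial particles being i.i.d., we obtain
$$\E\big[e^{\theta\sqrt N\gamma_T^N(\ph)-R_N}\big]=\E[W_0]
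=\exp\big(NK_{0,\eta_0}(\theta/\sqrt N)\big).$$
Multiplying by $e^{-\theta\sqrt N\gamma_T(\ph)}$ gives \eqref{eq:id}.
\end{proof}

\subsection{Exponential estimate}\label{sec:exp}

\begin{Pro}\label{pro:exp}
Let $t\le T$ and $\|\psi\|_\infty\le1$. Let $\rho$ be either $t$, or
$\tau_j\wedge t$ for some $j\ge0$. Then for all $\theta\in\R$ and $N\ge2$,
\begin{equation}\label{eq:subg}
\E\Big[\exp\Big(\theta\sqrt N
\big(\gamma^N_\rho(Q^{t-\rho}\psi)-\gamma_t(\psi)\big)\Big)\Big]
\le e^{3\theta^2/4}.
\end{equation}
\end{Pro}

\begin{proof}
Section \ref{sec:mart} applies to any horizon and to any test function bounded
by $1$, so we may take $t=T$ and $\psi=\ph$. By \eqref{eq:hoef}, the right-hand
side of \eqref{eq:id}, which is $e^{-\theta\sqrt N\gamma_T(\ph)}\,\E[W_0]$, is at
most $e^{\theta^2/2}$. The case $\rho=T$ now follows from \eqref{eq:id} and
$R_N\le\theta^2/4$. For $\rho=\tau_j\wedge T$, \eqref{eq:hoef} and
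\eqref{eq:Rbound} give
$$\theta\sqrt N\gamma_\rho^N(f_\rho)\le\ln\Phi_j\le\ln W_j+\theta^2/4,$$
and we conclude with $\E[W_j]=\E[W_0]$.
\end{proof}

By Chernoff's bound, for every $\eps>0$,
\begin{equation}\label{eq:lln}
\P\big(|\gamma^N_\rho(Q^{t-\rho}\psi)-\gamma_t(\psi)|\ge\eps\big)
\le2e^{-N\eps^2/3}.
\end{equation}
Hence the bounded variable $\gamma^N_\rho(Q^{t-\rho}\psi)$ converges to
$\gamma_t(\psi)$ in probability and in $L^1$, even if $j$ depends on $N$. In
particular $p_t^N\to p_t$ in probability.

\subsection{Convergence at the branching times}\label{sec:branch}

In view of \eqref{eq:taylor}, we need the limit of $\gamma^N_{\tau_j}(h_{\tau_j})$
for $h\in\{f,g,f^2\}$, when $j$ is of order $N$. The first two cases are covered
by \eqref{eq:lln}. For the third, put
$$S_t:=\gamma_t^N(f_t^2)\qquad\text{and}\qquad c(t):=\gamma_t(f_t^2).$$
The function $c(t)=\E[f_t(X_t)^2]$ is nondecreasing, because $f_t(X_t)$ is a
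martingale. Here is the counterpart of this fact for the particles.

\begin{Lem}\label{lem:mono}
For every $j$, the function $t\mapsto\E[S_{\tau_j\wedge t}]$ is nondecreasing on
$[0,T]$.
\end{Lem}

\begin{proof}
Consider step $k\ge1$ and write $b=\tau_{k-1}$. For $b\le t\le T$ and
$\xi=\zeta\wedge(t-b)$,
$$\E[S_{\tau_k\wedge t}|\calF_k^-]
=\frac{q^{k-1}}N\sum_{n=1}^Nf_{b+\xi}(Y^n_\xi)^2 .$$
Indeed, this is the definition of $S_t$ if $\tau_k>t$. If $\tau_k\le t$, the
rebirth multiplies the sum by $N/(N-1)=1/q$ on average, while the weight is
multiplied by $q$. It follows from Lemma \ref{lem:stop}(ii), with $L=T-b$, that
$$t\mapsto\E[S_{\tau_k\wedge t}-S_{\tau_{k-1}\wedge t}|\calF_{k-1}]$$
is nondecreasing for $t\ge b$. It vanishes for $t\le b$. Take expectations and
sum over $k\le j$.
\end{proof}

Let $A:=-\ln p_T$. Since $p$ is continuous, we may define
$$t_a:=\min\{t:p_t=e^{-a}\},\qquad 0\le a\le A.$$
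For $a>0$ and $j=\lceil Na\rceil$ we have $q^j\to e^{-a}$, and
$\{\tau_j\le t\}=\{p_t^N\le q^j\}$. Thus, for $t\le T$,
\begin{equation}\label{eq:tau}
\P(\tau_j\le t)\longrightarrow
\begin{cases}1&\text{if }p_t<e^{-a},\\ 0&\text{if }p_t>e^{-a}.\end{cases}
\end{equation}

\begin{Lem}\label{lem:branch}
For all $a\in(0,A)$ outside a countable set, and for $j=\lceil Na\rceil$, one has
$S_{\tau_j\wedge T}\to c(t_a)$ in $L^1$.
\end{Lem}

\begin{proof}
The function $a\mapsto c(t_a)$ is monotone, so it suffices to consider its
continuity points. For small $\eps>0$, put $s=t_{a-\eps}$, $u=t_{a+\eps}$ and
$\rho=\tau_j\wedge u$. By \eqref{eq:tau}, $\P(s<\tau_j\le u)\to1$.

We bound $S_\rho$ from above pathwise, and from below in mean. By Jensen's
inequality, $f_t^2=(Q^{u-t}f_u)^2\le Q^{u-t}(f_u^2)$ for $t\le u$. Hence
$$S_\rho\le M:=\gamma_\rho^N\big(Q^{u-\rho}(f_u^2)\big),$$
and $M\to c(u)$ in $L^1$ by \eqref{eq:lln}. On the other hand, Lemma
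\ref{lem:mono} gives $\E[S_\rho]\ge\E[S_{\tau_j\wedge s}]$. The latter tends to
$c(s)$, by \eqref{eq:lln} and because $\P(\tau_j>s)\to1$. Consequently
$$\E|S_\rho-c(u)|\le\E|M-c(u)|+\E[M-S_\rho]\le c(u)-c(s)+o(1).$$
Now $\rho=\tau_j\wedge T$ with probability tending to $1$, and
$c(s)\le c(t_a)\le c(u)$. Therefore
$$\limsup_{N\to\infty}\E|S_{\tau_j\wedge T}-c(t_a)|
\le2\big(c(t_{a+\eps})-c(t_{a-\eps})\big),$$
and we let $\eps\to0$.
\end{proof}

\subsection{The asymptotic variance and the conclusion}\label{sec:end}

\begin{Pro}\label{pro:R}
One has $R_N\to\theta^2V/2$ in $L^1$, where
$V:=-\int_0^TD_t(\eta_t)\,p_t\,dp_t$.
\end{Pro}

\begin{proof}
By Lemma \ref{lem:r},
$$R_N=\int_0^\infty Nr_{\lceil Na\rceil}\,da,\qquad\text{with}\qquad
|Nr_{\lceil Na\rceil}|\le2\theta^2e^{-2a}.$$
Fix $a$ and let $j=\lceil Na\rceil$. If $a>A$, then $r_j=0$ with probability
tending to $1$, by \eqref{eq:tau}.

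Let now $a<A$ be as in Lemma \ref{lem:branch}. Then $\P(\tau_j\le T)\to1$. On
that event, $\mu_j$ and $\eta^N_{\tau_j}=q^{-j}\gamma^N_{\tau_j}$ differ by at
most $2/N$ on functions bounded by $1$. Since $q^j\to p_{t_a}$, \eqref{eq:lln}
and Lemma \ref{lem:branch} show that
$$\mu_j(h_{\tau_j})\xrightarrow{\ \P\ }
\gamma_{t_a}(h_{t_a})/p_{t_a}=\eta_{t_a}(h_{t_a}),\qquad h\in\{f,g,f^2\}.$$
By \eqref{eq:taylor}, $Nr_j\to\frac12\theta^2e^{-2a}D_{t_a}(\eta_{t_a})$ in
probability. Dominated convergence, with respect to $\P$ and then to $da$, gives
$$R_N\xrightarrow{\ L^1\ }
\frac{\theta^2}2\int_0^Ae^{-2a}D_{t_a}(\eta_{t_a})\,da .$$
Finally, $t_a\le t$ if and only if $e^{-a}\ge p_t$. So $a\mapsto t_a$ maps the
measure $e^{-a}da$ on $(0,A)$ to the measure $-dp_t$ on $[0,T]$. As
$e^{-a}=p_{t_a}$, the last integral is $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
By \eqref{eq:K}, the right-hand side of \eqref{eq:id} tends to $e^{\theta^2v/2}$,
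where $v:=\gamma_T(\ph^2)-\gamma_T(\ph)^2$. The Cauchy-Schwarz inequality and
\eqref{eq:subg} give
$$\Big|\E\big[e^{\theta Z_N-R_N}\big]
-e^{-\theta^2V/2}\,\E\big[e^{\theta Z_N}\big]\Big|
\le e^{3\theta^2/2}\,\big\|e^{-R_N}-e^{-\theta^2V/2}\big\|_{L^2}.$$
This tends to $0$, by Proposition \ref{pro:R} and \eqref{eq:Rbound}. Hence
$$\E\big[e^{\theta Z_N}\big]\longrightarrow e^{\theta^2(v+V)/2}
\qquad\text{for every }\theta\in\R.$$
To compute $v+V$, observe that
$$D_t(\eta_t)=2\V_{\eta_t}(f_t)-\frac{\gamma_T(\ph^2)}{p_t}
+\frac{\gamma_T(\ph)^2}{p_t^2}.$$
Integrating against $-p_t\,dp_t$, with $p$ continuous and $p_0=1$, we get
$$v+V=p_T\gamma_T(\ph^2)-\gamma_T(\ph)^2-\gamma_T(\ph)^2\ln p_T
-2\int_0^T\V_{\eta_t}(f_t)\,p_t\,dp_t=\sigma_T^2(\ph).$$
We conclude with the continuity theorem for Laplace transforms \cite{curtiss}: if
$\E[e^{\theta Z_N}]\to\E[e^{\theta Z}]<\infty$ for all $\theta\in\R$, then $Z_N$
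converges in law to $Z$.
\end{proof}

\begin{Rem}
By \eqref{eq:subg}, all the moments of $Z_N$ converge as well. By \eqref{eq:lln}
with $\psi=\un_F$, the probability of an explosion by time $T$ is at most
$2e^{-Np_T^2/3}$.
\end{Rem}

\section{Appendix}\label{sec:app}

\subsection{Independent copies stopped at the first killing}

The time at which one copy is killed is independent of the other copies. For this
reason the following lemma needs only the simple Markov property, and no
regularity of the functions involved.

\begin{Lem}\label{lem:stop}
Let $Y^1,\dots,Y^N$ be independent copies of $X$ started from
$x^1,\dots,x^N\in F$, with killing times $\zeta^1,\dots,\zeta^N$. Let
$\zeta:=\min_n\zeta^n$ and $L\ge0$.
\begin{enumerate}[(i)]
\item Let $G$ be bounded and measurable on $F\cup\{\partial\}$, not necessarily
zero at $\partial$, and put $G_s(x):=\E_x[G(X_{L-s})]$. Then
$$\E\Big[\prod_{n=1}^NG_{\zeta\wedge L}(Y^n_{\zeta\wedge L})\Big]
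=\prod_{n=1}^NG_0(x^n).$$
\item Fix $n$ and a test function $\ph$, and put $m_s:=Q^{L-s}\ph(Y^n_s)$. Then
$t\mapsto\E[m_{\zeta\wedge t}^2]$ is nondecreasing on $[0,L]$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The right-hand side is $\E[\prod_nG(Y^n_L)]$, and the two random products
agree on $\{\zeta>L\}$. Split $\{\zeta\le L\}$ according to the smallest index
$k$ such that $\zeta^k=\zeta$, and condition on $Y^k$. Then $\zeta^k$ becomes a
constant $s\le L$, and the other copies are still independent. The event under
consideration becomes
$$\{\zeta^n>s\text{ for }n<k,\quad\zeta^n\ge s\text{ for }n>k\},$$
which depends only on their paths up to time $s$. On this event, the Markov
property at time $s$ replaces $G(Y^n_L)$ by $G_s(Y^n_s)$ for each $n\ne k$. For
$n=k$, both quantities equal $G(\partial)$.

(ii) The process $m$ is a martingale, so $\kappa(s):=\E[m_s^2]$ is nondecreasing.
Let $\zeta':=\min_{l\ne n}\zeta^l$. Then $m_{\zeta\wedge t}=m_{\zeta'\wedge t}$:
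both sides vanish if $\zeta^n\le\zeta'\wedge t$, and the two times coincide
otherwise. Since $\zeta'$ is independent of $Y^n$, we get
$\E[m_{\zeta\wedge t}^2]=\E[\kappa(\zeta'\wedge t)]$, which is nondecreasing in $t$.
\end{proof}

The conditioning used in (i) also shows that restarting the survivors at each
step, as in Definition \ref{def:fv}, is the same in law as letting them continue
along their paths.

\begin{thebibliography}{99}

\bibitem{br} C.-E. Br\'ehier.
Large deviations principle for the Adaptive Multilevel Splitting algorithm in an
idealized setting. arXiv:1502.06780, 2015.

\bibitem{bgt} C.-E. Br\'ehier, L. Gouden\`ege, and L. Tudela.
Central limit theorem for adaptive multilevel splitting estimators in an
idealized setting. arXiv:1501.01399, 2015.

\bibitem{bhim} K. Burdzy, R. Ho{\l}yst, D. Ingerman, and P. March.
Configurational transition in a Fleming-Viot-type model and probabilistic
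interpretation of Laplacian eigenfunctions.
\emph{J. Phys. A}, 29:2633--2642, 1996.

\bibitem{ccjs} P. Cardaliaguet, M. Cirant, J. Jackson, and P. E. Souganidis.
Uniform in time weak convergence for a Fleming-Viot particle system with hard
killing. arXiv:2609.22561, 2026.

\bibitem{soft} F. C\'erou, B. Delyon, A. Guyader, and M. Rousset.
A central limit theorem for Fleming-Viot particle systems with soft killing.
arXiv:1611.00515, 2016.

\bibitem{cdgr} F. C\'erou, B. Delyon, A. Guyader, and M. Rousset.
A central limit theorem for Fleming-Viot particle systems with hard killing.
arXiv:1709.06771, 2017. Published as: A central limit theorem for Fleming-Viot
particle systems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.},
56(1):637--666, 2020. Statement numbers refer to the arXiv text.

\bibitem{sync} F. C\'erou, A. Guyader, and M. Rousset.
On synchronized Fleming-Viot particle systems. arXiv:1911.05366, 2019.

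\bibitem{curtiss} J. H. Curtiss.
A note on the theory of moment generating functions.
\emph{Ann. Math. Statist.}, 13:430--433, 1942.

\bibitem{ll} Y. Lin and T. Lu.
Branching explosion of Brownian Fleming-Viot systems. arXiv:2610.18802, 2026.

\bibitem{lind} J. W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\emph{Math. Z.}, 15:211--225, 1922.

\bibitem{v14} D. Villemonais.
General approximation method for the distribution of Markov processes conditioned
not to be killed. \emph{ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
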